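\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Be}{\mathrm{Beta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\title{A unique critical point for the random loop model on every regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random loop model with crosses and double bars, which includes the random stirring process, on the tree whose vertices have $d$ offspring each. For every $d\geq2$ and every proportion of crosses, we prove that infinite loops occur exactly when the time parameter exceeds a critical value. This was known for $d\geq16$. For $3\leq d\leq15$ the transition was known to be sharp only locally, and for the binary tree even this was open. We also give explicit times beyond which infinite loops occur on any bounded degree tree with at least two offspring per vertex.
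\end{abstract}

\maketitle

\section{Introduction}

Place a particle on each vertex of a graph, and let the two particles on each edge change places at rate one. After time $T$ the particles have undergone a random permutation. This is the random stirring process of Harris \cite{harris}. Its cycles are of physical interest because of T\'oth's representation \cite{toth} of the quantum Heisenberg ferromagnet, in which magnetic order corresponds to long cycles under a reweighted law. Aizenman and Nachtergaele \cite{AN} found a related representation of the antiferromagnet, in which trajectories may reverse their direction in time, and Ueltschi \cite{U} combined the two in a single random loop model.

On a tree one expects a single transition, from finite loops at small $T$ to infinite loops at large $T$. The difficulty is that an extra transposition can cut a loop as well as join two loops, so the infinite loops might in principle disappear again as $T$ grows. This article shows that they do not, on any regular tree.

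\subsection{The meander and earlier results}

Let $G$ be a tree of bounded degree with root $\phi$. Attach to each vertex a \emph{pole}, a circle of length $T$. Each edge carries an independent rate one Poisson process of \emph{bridges}, which join points of equal height on the two adjacent poles. Each bridge is independently a \emph{cross} with probability $u\in[0,1]$, and otherwise a \emph{double bar}. The \emph{cyclic-time random meander} starts at $(\phi,0)$, moves along the poles at unit speed, and jumps over every bridge that it meets. It keeps its direction at a cross and reverses it at a double bar. These rules divide the poles into \emph{loops}. The meander is \emph{recurrent} if its loop is almost surely finite, and \emph{transient} otherwise.

Suppose that every vertex has $d$ offspring. For $u=1$, Angel \cite{angel} proved transience on a bounded interval of times when $d\geq4$. Hammond proved transience at all sufficiently high $T$ when $d\geq2$ \cite{H1}, and the existence of a critical point when $d$ is large \cite{H2}. For general $u$ and large $d$, Bj\"ornberg and Ueltschi \cite{BU} located the transition to second order in $1/d$. Hammond and Hegde \cite{HH} then showed, for all $u$, that there is a unique critical point when $d\geq56$. They also proved transience for $T\geq0.495$ on trees with at least $16$ offspring per vertex.

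The closest result to ours is due to Betz, Ehlert, Lees and Roth \cite[Theorem 2.1]{BELR}. For $d\geq3$, they proved that there is exactly one transition in an interval $(0,T^*)$, where $T^*\geq d^{-1/2}$. Combining this with \cite{HH}, they obtained a unique critical point for $d\geq16$. They left open whether recurrence can reappear when $3\leq d\leq15$, and they did not treat $d=2$.

\subsection{Main result}

Set
\[
T_0(2)=\tfrac32,\qquad T_1(2)=\tfrac65,\qquad T_0(d)=T_1(d)=\tfrac2d\quad\text{for }d\geq3 .
\]

\begin{theorem}\label{t.main}
Let $d\geq2$ and $u\in[0,1]$.
\begin{enumerate}
\item If $G$ has bounded degree and every vertex has at least $d$ offspring, then the meander is transient for all $T\geq T_0(d)$.
\item If every vertex has exactly $d$ offspring, then there is $T_c=T_c(u,d)\in(0,T_1(d))$ such that the meander is recurrent for $T\leq T_c$ and transient for all $T>T_c$.
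\end{enumerate}
\end{theorem}

The hypothesis $d\geq2$ is optimal in both parts, since on a half-line some edge carries no bridge.

\subsection{Method of proof}

On the regular tree, the edges with exactly one bridge define a Galton--Watson process. Its mean offspring number $m(T)$ is given in \eqref{e.m} below. Renewal at such edges goes back to Angel \cite{angel} and is used in \cite{H2,BU}. This particular process, and the strategy of deducing sharpness from its mean, are from \cite{BELR}. We add three arguments.

\smallskip\noindent\textbf{I: Growth in one step.} For $T\geq T_0$, a loop which reaches a vertex visits more than one of its offspring on average, whatever the configuration elsewhere. We prove this by following the loop in both directions.

\smallskip\noindent\textbf{II: Averaging the one-step estimate.} On the binary tree we use an exact identity for $m-1$ to extend transience down to $T=6/5$.

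\smallskip\noindent\textbf{III: No downward crossing.} Below $T_1$, we bound the damage done by additional bridges. As in \cite{H2}, this is a differential estimate. When $d=2$ we prove it only at solutions of $m(T)=1$, which is enough.

\smallskip
The next proposition records the criterion of \cite[Section 3]{BELR} and the outcomes of these three arguments. We prove all four parts. Write $p_k=e^{-T}T^k/k!$.

\begin{prop}\label{p.four}
Let $d\geq2$ and $u\in[0,1]$. Except in part (2), let every vertex have $d$ offspring.
\begin{enumerate}
\item On the interval where $d(1-p_0-p_1)<1$, the function $m$ is continuous, it tends to $0$ as $T\to0$, and the meander is transient if and only if $m(T)>1$.
\item On a bounded degree tree with at least $d$ offspring per vertex, the meander is transient for $T\geq T_0(d)$.
\item If $d=2$ and $T\in[6/5,3/2]$, then $m(T)>1$.
\item If $T\leq T_1(d)$ and $m(T)=1$, then $m(T')<1$ for all $T'<T$ sufficiently close to $T$.
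\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t.main}]
The first assertion is part (2) of the proposition. For the second, note that part (1) applies on $(0,T_0]$. Indeed, there $d(1-p_0-p_1)\leq dT^2/2<1$ if $d\geq3$, while $2(1-\frac52e^{-3/2})<0.89$. Parts (1)--(3) thus give transience on $[T_1,\infty)$, and $m(T_1)>1$.

Let $T_c=\inf\{T:m(T)>1\}$. Then $0<T_c<T_1$, and $m\leq1$ on $(0,T_c]$. Suppose that $m(T)\leq1$ for some $T\in(T_c,T_1)$. Choose $T'\in(T_c,T)$ with $m(T')>1$. The first solution of $m=1$ to the right of $T'$ contradicts part (4).
\end{proof}

\begin{notation}
From now on the poles are rescaled to have length one, so that bridges have intensity $T$. We write $t_k=T^k/k!$ and $r_j=r_j(\alpha)=1-(1-\alpha)^j$. The subtree formed by $v$ and its descendants is $G_v$.
\end{notation}

We end the section with two standard facts; compare \cite[Section 3]{BELR}.

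\begin{lemma}\label{l.basic}
Add finitely many bridges to a configuration whose loops are finite.
\begin{enumerate}
\item The new loop of a point $o$ contains the two arcs of its old loop which run from $o$, one in each direction, up to the first added bridge.
\item Suppose that the added bridges lie on one edge, which previously had none, and that one of them is the only one to meet some old loop $L$. Erasing this bridge merely removes an excursion around $L$ from the loop through it. We call such a bridge \emph{transparent}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2), a trajectory which crosses the bridge onto $L$ travels around $L$ and returns to the bridge from the opposite side. It then crosses back and resumes its former direction, whichever type the bridge has.
\end{proof}

\section{Transience for high $T$}\label{s.high}

\subsection{Outline of proof}

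We first reduce Proposition \ref{p.four}(2) to an inequality about the bridges at a single pole. We prove that inequality by fixing the heights of these bridges and leaving random the edges on which they lie. With three or more offspring a short count is enough. With two offspring, following the loop forwards reaches a given offspring with probability about one half, which is just critical. Lemma \ref{l.coin} shows that a definite amount is gained by also following the loop backwards.

\subsection{Reduction to one step}

\begin{defn}[Approach]
Let $e$ join $v$ to its offspring $v'$. An \emph{approach} $\gamma$ to $e$ is a configuration with finite loops on the component of $G-e$ containing $v$, together with a marked point $o$ and a direction on its loop. Let $A$ be the set of heights at which this loop occupies the pole of $v$, ordered by following the loop from $o$. Let $\alpha=\alpha(\gamma)$ be the length of $A$. The approach is \emph{plain} if $o$ lies on the pole of $v$ and no bridge of $\gamma$ meets this pole.
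\end{defn}

Fix an approach $\gamma$, and fix configurations with finite loops on the subtrees rooted at the offspring of $v'$. Sample the bridges on all edges at $v'$. The loop of $o$ then visits $v'$ with probability $h(\gamma)=1-e^{-T\alpha}$. Put
\[
D(\gamma)=\E\big[\text{number of offspring of $v'$ visited by the loop of $o$}\big]-h(\gamma).
\]
All our bounds on $D$ are uniform in the configurations fixed on the subtrees.

\begin{lemma}\label{l.reduce}
Suppose that, for some $c>0$, we have $D(\gamma)\geq c\alpha$ for every edge and every approach. Then the meander is transient.
\end{lemma}

\begin{proof}
Suppose that it is recurrent. We claim that all loops are then almost surely finite. Otherwise, for some $v$, the configuration on $G_v$ would with positive probability have an infinite loop meeting the pole of $v$. Rotation invariance rules out $v=\phi$. For any other $v$, with positive conditional probability each edge from $\phi$ to $v$ has one bridge, the last of these meets the infinite loop, and the other edges at the strict ancestors of $v$ are empty. The meander then escapes. This proves the claim. Loops also remain finite if finitely many given edges are emptied, because those edges are empty with positive probability.

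Consider the loop of a point $(v,t)$ in the configuration on $G_v$. Let $Z_n$ count the vertices that it visits $n$ levels below $v$. Since $h\leq T\alpha$, conditioning on the approach to each edge gives $\E Z_{n+1}\geq(1+c/T)\E Z_n$ for $n\geq1$. Also $\E Z_1\geq1-e^{-T}$.

Call a vertex counted by $Z_n$ a \emph{successor} of $(v,t)$ if its parent edge has exactly one bridge. Given the approach to that edge, the vertex is a successor with probability $T\alpha e^{-T}\geq e^{-T}h$. We may therefore fix $n$, independently of $(v,t)$, so that the mean number of successors is at least two.

By Lemma \ref{l.basic}(2), the set of successors does not depend on the subtrees below those level $n$ edges which have one bridge. Hence we may iterate the construction, starting from the end of the bridge at each successor, with conditionally independent outcomes. The offspring numbers $\xi$ are uniformly bounded and have conditional mean at least two. So there is $z\in(0,1)$ for which each satisfies $\E z^\xi\leq z$, and the process dies out with probability at most $z$. Started at $(\phi,0)$, the process contains only vertices visited by the meander. This contradicts recurrence.
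\end{proof}

Suppose now that $v'$ has exactly $d$ offspring. We regard the bridges at $v'$ as $N$ \emph{points} on its pole, with independent uniform \emph{colours} in $\{0,\dots,d\}$. Colour $0$ stands for $e$, and colour $j\geq1$ for the edge to the $j$th offspring. The event of having $N$ points with a prescribed colouring has probability $e^{-(d+1)T}t_N$. Given $N$, the number $a$ of points whose heights lie in $A$ is binomial with parameters $(N,\alpha)$.

\subsection{At least three offspring}

\begin{prop}\label{p.three}
If $v'$ has $d\geq3$ offspring and $T\geq2/d$, then $D(\gamma)\geq c\alpha$ for some $c=c(d,T)>0$.
\end{prop}

\begin{proof}
First add only the bridges of colour $0$. The loop of $o$ then passes through some number $M$ of the other points on the pole of $v'$. Let $\nu$ be the number of distinct colours among the first and last of these, with $\nu=0$ if $M=0$. By Lemma \ref{l.basic}(1), at least $\nu$ offspring are visited. Given the set of points of colour $0$, the mean of $\nu$ is $\one_{M\geq1}+(1-1/d)\one_{M\geq2}$.

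Condition on the heights and types. If $N\leq2$ and $v'$ is visited, then $\nu=1$ unless all points have colour $0$. These values of $N$ contribute at least $-\alpha T-r_2T^2/2$ to $S=e^{(d+1)T}D$.

Let $N\geq3$, and condition on the first point of $A$ which has colour $0$. After crossing there, the loop heads towards two further points in succession. Independently, each has nonzero colour with probability at least $q=d/(d+1)$. So the conditional mean of $\nu$ is at least $q+(1-1/d)q^2=2q^2$. By concavity in $a$, the number of colourings for which $v'$ is visited is at least $\frac aN((d+1)^N-d^N)$. The contribution to $S$ is thus at least
\begin{equation}\label{e.N}
\alpha(2q^2-1)\big((d+1)^N-d^N\big)t_N .
\end{equation}

If $d\geq4$, then $2q^2-1\geq7/25$. Keeping two terms in the binomial expansion gives
\[
S\geq\alpha\Big(-T-T^2+\tfrac7{25}\big[T(e^{dT}-1-dT)+\tfrac12T^2(e^{dT}-1)\big]\Big).
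\]
At $T=2/d$, this is at least $\alpha(0.22T-0.11T^2)$, a positive multiple of $\alpha$.

If $d=3$, we make two improvements to \eqref{e.N}. For $N=3$ and $a\geq1$, sum $\nu-1$ over the colourings for which $v'$ is visited. Those with one point of colour $0$ give $6a$, and the one with three gives $-1$. A pair of points of colour $0$ can give $M=0$ only if both lie in $A$ and the loop runs directly from the earlier to the later. There are at most $a-1$ such pairs, and each gives $-3$. The sum is thus at least $3a+2$.

For $N=4$, there are $6a$ colourings in which all colours differ and $v'$ is visited. In these, all three offspring are visited although $\nu=2$. This adds $24\alpha t_4=\alpha T^4$. Altogether,
\[
S\geq-\alpha T-r_2t_2+(9\alpha+2r_2)t_3+\tfrac\alpha8(175t_4+781t_5)+\alpha T^4 .
\]
At $T=2/3$, since $r_2\leq2\alpha$, this is at least $\alpha(-\frac{22}{81}+0.287)\geq0.015\alpha$.

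In both cases the lower bound for $S$, divided by $T^2$, is non-decreasing in $T$.
\end{proof}

\subsection{Two offspring}

Let $v'$ have two offspring. Say that \emph{success} occurs if offspring $2$ is visited. We will bound $2\P(\text{success})-h$ from below. The same bound holds for offspring $1$, and hence for $D$. Erase the bridges of colour $2$, but keep their points as marks on the pole of $v'$. Success means that the loop of $o$ passes through a mark.

Condition on the heights and types of all points, and on which points have colour $1$. The other points are \emph{free}; their colours are independent and uniform in $\{0,2\}$. Before the bridges on $e$ are added, the loops through the pole of $v'$ divide the free points into cyclically arranged classes, which we call \emph{rings}. A point alone in its ring has no effect on success, by Lemma \ref{l.basic}(2), and we discard it. The remaining free points of $A$, in their order, form the \emph{list}. Let $b$ be its length.

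A trajectory which follows the loop of $\gamma$ forwards, and crosses $e$ at a listed point $x$, sets off around the ring of $x$ in a definite direction. Let $x^+$ be the next point of the ring in this direction, and $x^-$ the next in the opposite direction. A trajectory which follows the loop backwards heads for $x^-$ instead. Therefore:
\begin{itemize}
\item[($*$)] Success occurs if $x$ is the first listed point of colour $0$ and $x^+$ has colour $2$, or if $x$ is the last such point and $x^-$ has colour $2$.
\end{itemize}
Put $\sigma=0$ if no listed point has colour $0$. Otherwise put $\sigma=1$ on success and $\sigma=-1$ on failure. We call the list \emph{exceptional} in the following three cases:
\begin{itemize}
\item[(E1)] $b=1$, and the listed point lies on a ring of size two;
\item[(E2)] $b=2$, and the listed points lie on different rings, each of size two;
\item[(E3)] $b=3$, and the listed points make up a ring of size three.
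\end{itemize}

\begin{lemma}\label{l.coin}
If $b\geq1$ and the list is not exceptional, then $\E\sigma\geq\frac14$. In case (E1), $\E\sigma\geq0$. In cases (E2) and (E3), $\E\sigma\geq\frac18$.
\end{lemma}

\begin{proof}
We use induction on $b$, and allow some free points to be \emph{frozen} at colour $2$. Frozen points are removed from the list but stay in their rings. By ($*$), we always have $\E\sigma\geq0$. If $b=1$ and the ring has size at least three, then $x^+\neq x^-$ for the listed point $x$, and ($*$) gives $\E\sigma\geq\frac14$.

Let $b\geq2$, and let $x$ and $y$ be the first and last listed points. Then $\E\sigma=(g+g')/2$, where $g$ and $g'$ are the conditional means given that $x$ has colour $0$ and colour $2$ respectively. We have $g\geq0$ by ($*$). The induction hypothesis applies to $g'$, with $x$ frozen.

\smallskip\emph{Case 1: $y^-=x$ or $x^+=y$.} By reversing the loop we may assume that $y^-=x$. With $x$ frozen, success is certain if $y$ has colour $0$, and otherwise $\sigma$ has non-negative mean. So $g'\geq\frac12$, and $\E\sigma\geq\frac14$.

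\smallskip\emph{Case 2: $x^+=y^-=z$, where $z$ is listed and $\{x,z,y\}$ is a ring.} We add up the conditional means of $\sigma$ over the eight colourings of $(x,z,y)$. Each of $(0,2,0)$, $(0,2,2)$ and $(2,2,0)$ gives $1$, and $(2,2,2)$ gives at least $0$. If $z^+=x$, then ($*$) shows that each of $(0,0,2)$, $(2,0,0)$ and $(2,0,2)$ gives at least $0$. The total is then at least $2$.

Suppose that $z^+=y$. Let $\rho$ be the probability that some listed point strictly between $z$ and $y$ has colour $0$, and define $\rho'$ likewise for $x$ and $z$. All these points lie on other rings. By ($*$), the colourings $(0,0,2)$, $(2,0,0)$ and $(2,0,2)$ give at least $\rho-1$, $\rho'-1$ and $1-\rho'$. Under $(0,0,0)$, the trajectory crosses $e$ at $x$, returns at $z$, and continues forwards along the loop of $\gamma$. With probability $\rho$ it next crosses onto another ring, where the first point that it meets has colour $2$ with probability at least $\frac12$. So this colouring gives at least $\rho-1$. The total is at least $1+2\rho$. This settles (E3). If $b\geq4$, we may reverse the loop if necessary so that $\rho\geq\frac12$, and the total is at least $2$.

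\smallskip\emph{Case 3: all other arrangements.} Given that $x$ has colour $0$, we claim that failure has probability at most $\frac12\cdot\frac34$, so that $g\geq\frac14$. Failure requires $x^+$ to have colour $0$, which accounts for the factor $\frac12$. Condition on this as well. There are three possibilities.
\begin{itemize}
\item $x^+\neq y^-$. With probability at least $\frac14$, $y$ has colour $0$ and $y^-$ has colour $2$. This gives success.
\item $x^+=y^-$, and their ring has size three. Then $x^+$ is not listed. If $y$ has colour $2$, the last listed point of colour $0$ either lies on another ring or is $x$, and $x^-=y$. So success then has probability at least $\frac12$.
\item $x^+=y^-$, and their ring has size at least four. Then $y^+\notin\{x,x^+,y\}$, so $y^+$ has colour $2$ with probability at least $\frac12$. When it does, two colourings which differ only at $y$ cannot both fail. Indeed, suppose that failure occurs when $y$ has colour $0$. The loop does not use the arc from $y$ to $y^+$, so it crosses at $y$ just once. Followed forwards, it arrives for this crossing on the pole of $v'$, from $y^-$. If $y$ is given colour $2$, the same path leads to success.
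\end{itemize}
This proves the claim. The induction is complete unless the shorter list, with $x$ frozen, is exceptional. Suppose that it is.

If $x$ shares a ring with another listed point, that ring has size two, and $g'\geq\frac12$ as in Case 1. If not, we apply ($*$) to both the first and the last listed point of colour $0$. For $b\geq3$, this bounds the probability of failure, given that $x$ has colour $0$, by $\frac12(\frac14+\frac34\cdot\frac12)$. So $g\geq\frac38$, while $g'\geq\frac18$. For $b=2$, if the ring of $x$ has size at least three, the bound is $\frac14$, and $g\geq\frac12$. What remains is (E2), where $\E\sigma\geq g/2\geq\frac18$.
\end{proof}

Let $a'$ be the number of free points in $A$, including the discarded ones. Under our conditioning,
\begin{equation}\label{e.Phi}
2\P(\text{success})-\P(v'\text{ is visited})=\E\sigma-2^{-b}+2^{-a'}\geq2^{-a'}+\Phi ,
\end{equation}
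where $\Phi=\frac14-2^{-b}$, except that
\[
\Phi=-1\ \text{ if } b=0,\qquad \Phi=-\tfrac12\ \text{ in (E1)},\qquad \Phi=-\tfrac18\ \text{ in (E2)},\qquad \Phi=0\ \text{ in (E3)}.
\]
Merging rings cannot decrease $b$, and if it leaves $b$ unchanged it cannot make the list exceptional. So it cannot decrease $\Phi$. Each maximal run of consecutive free points on the pole lies in one ring. We may therefore evaluate $\Phi$ as if \emph{the rings were these runs}, and we do so from now on.

Now average over which points have colour $1$. Each point is free with probability $2/3$, so the right side of \eqref{e.Phi} has mean
\[
\Delta=(2/3)^a+\E\Phi .
\]
This depends only on which of the $N$ cyclically arranged points lie in $A$. It vanishes if $a=0$.

\begin{lemma}\label{l.pattern}
Let $a\geq1$.
\begin{enumerate}
\item $3^N\Delta=-1$ for $N=1,2$, and $3^N\Delta=1$ for $N=3$. For $N=4$ it equals $7,7,5,2$ when $a=1,2,3,4$.
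\item For $a=N=5,6,7$, we have $3^N\Delta=23,83,319$.
\item $\Delta\geq1/27$ whenever $N\geq5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $3^N\Delta=2^a3^{N-a}+\sum_F2^{|F|}\Phi$, where $F$ ranges over the possible sets of free points. The table gives the first term, followed by the sums over $|F|=0,\dots,N$. The two patterns with $(N,a)=(4,2)$ give the same sums.
\[
\begin{array}{c|l||c|l}
(N,a)&&(N,a)&\\\hline
(1,1)&2-1-2&(3,3)&8-1-6+0+0\\
(2,1)&6-1-4-2&(4,1)&54-1-8-20-14-4\\
(2,2)&4-1-4+0&(4,2)&36-1-8-16-4+0\\
(3,1)&18-1-6-8-2&(4,3)&24-1-8-12+0+2\\
(3,2)&12-1-6-4+0&(4,4)&16-1-8-8+0+3
\end{array}
\]

(2) Here $\Phi=\Phi_+-\one_{b=0}$, where $\Phi_+=\max(\Phi,0)$. The transfer matrix which forbids adjacent free points has eigenvalues $2/3$ and $-1/3$. So $\P(b=0)=(2/3)^N+(-1/3)^N$, and $3^N\Delta=-(-1)^N+\sum_F2^{|F|}\Phi_+$. Only sets with $b\geq4$ contribute. In decreasing order of $|F|$, the three sums are
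\[
7+5\cdot3,\qquad 15+6\cdot7+9\cdot3,\qquad 31+7\cdot15+(14\cdot7+7\cdot6)+14\cdot3 .
\]

(3) Give a free point of $A$ weight $0$ if it has a free neighbour in $A$. Otherwise give it weight $2^{-i}$, where $i$ is its number of free neighbours. Let $Q$ be the product of these weights. Inspection of the negative values of $\Phi$ shows that $\Phi\geq\Phi_+-Q$. Hence
\begin{equation}\label{e.Delta}
\Delta\geq\big((2/3)^a-\E Q\big)+\E\Phi_+ .
\end{equation}

Divide the points of $A$ into maximal blocks of consecutive points, and condition on which of the other points are free. If $a<N$, the weights in a block of length $j$ have mean product
\[
Q_j=3(2/3)^j\chi\chi'+(-1/3)^{j+1}\one\{\text{neither bounding point is free}\}.
\]
Here $\chi$ and $\chi'$ belong to the two bounding points, and equal $\frac12$ for a free point and $\frac23$ otherwise. The formula is checked directly for $j=1,2$, and follows in general from the transfer matrix recursion $Q_j=\frac13Q_{j-1}+\frac29Q_{j-2}$. If the bounding points are distinct, then
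\[
\E Q_j^2\leq\big(\tfrac49\cdot\tfrac9{16}+\tfrac49+\tfrac19\cdot\tfrac94\big)(2/3)^{2j}=\tfrac{17}{18}(2/3)^{2j}.
\]
We use Finner's inequality \cite{finner}: for functions of independent variables, with each variable entering at most two of the functions, the mean of the product is at most the product of the $L^2$ norms. If $a\leq N-2$ and there are $\ell$ blocks, it gives $\E Q\leq(17/18)^{\ell/2}(2/3)^a$. If $a=N-1$, then $\E Q=\frac{17}{18}(2/3)^a+\frac13(-1/3)^{a+1}\leq(2/3)^a$. If $a=N$, then $\E Q=\P(b=0)\leq(2/3)^a+3^{-6}$.

Call a triple of points of $A$ \emph{good} if all three are listed and they do not make up a ring. A consecutive triple is good with probability $\frac8{27}\cdot\frac89=\frac{64}{243}$. Each point of $A$ is listed with probability $16/27$. So, by the Harris inequality for increasing events, any other triple is good with probability at least $(16/27)^3$. This is less than $64/243$. One good triple forces $\Phi\geq\frac18$, and two force $\Phi\geq\frac3{16}$.

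If $a\geq4$, fix two triples. Then $\Phi_+$ is at least $\frac3{32}$ times the number of them which are good. So \eqref{e.Delta} gives $\Delta\geq\frac3{16}(16/27)^3-3^{-6}>\frac1{27}$.

If $a=3$, then for one block and for several blocks respectively, \eqref{e.Delta} gives
\[
\Delta\geq\tfrac8{27}\big(1-\sqrt{17/18}\big)+\tfrac8{243}>0.04,\qquad
\Delta\geq\tfrac8{27}\cdot\tfrac1{18}+\tfrac18(16/27)^3>0.04 .
\]
If $a=2$, then $\E Q=11/27$ when the two points are adjacent or have a common neighbour, and otherwise $\E Q=(17/27)^2<11/27$. If $a=1$, then $\E Q=17/27$. In these cases $(2/3)^a-\E Q\geq1/27$.
\end{proof}

For a plain approach we can do better, using the following description.

\begin{lemma}\label{l.plain}
Let $\gamma$ be plain. Suppose that $e$ has $k\geq1$ bridges, of which $i$ are double bars, and that no other bridge meets the pole of $v'$. On this pole, the loop of $o$ covers:
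\begin{itemize}
\item everything, if $i=1$, or if $i=0$ and $k$ is odd;
\item the interval between consecutive double bars which contains the height of $o$, if $i\geq2$;
\item the intervals between the first and second bridges, the third and fourth, and so on, counted from $o$, if $i=0$ and $k$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Between consecutive double bars, the two poles carry two strands which are joined at both ends, and so form one loop. If there are no double bars, the trajectory keeps its direction and changes pole at each bridge.
\end{proof}

For the rest of the paper we write $\theta=T/1.2$. Put $\eta(T)=1.2(1-\theta^{-2})+0.72(1-\theta^{-1})$.

\begin{prop}\label{p.two}
Let $v'$ have two offspring, and let $T\geq1.2$. Then $e^{3T}D(\gamma)\geq\theta^3(\eta(T)-0.56)\alpha$ for every approach. If $\gamma$ is plain, then $e^{3T}D(\gamma)\geq\theta^3(\eta(T)+0.65)$.
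\end{prop}

\begin{proof}
We have $e^{3T}D\geq\sum_Nt_N\E[3^N\Delta]$, where the mean is now over the heights. We may assume that $\alpha>0$. Put $\xi=1-\alpha$, so that $r_N/\alpha=1+\xi+\dots+\xi^{N-1}$. Put also $R=\sum_{N\geq5}3^{N-3}t_N$. Lemma \ref{l.pattern} gives
\begin{multline}\label{e.S}
e^{3T}D/\alpha\geq-t_1-t_2(1+\xi)+(t_3+R)(1+\xi+\xi^2)+t_4(2+14\xi+8\xi^2)\\
+14t_5\alpha^4+56t_6\alpha^5+238t_7\alpha^6 .
\end{multline}
At $T=1.2$ we have $(t_1,\dots,t_4)=(1.2,0.72,0.288,0.0864)$ and $R>0.3979$. The last three coefficients exceed $0.2903$, $0.2322$ and $0.1692$. Since $\alpha^4+\alpha^6\geq2\alpha^5$, the right side is at least
\[
-1.062+1.175\xi+1.377\xi^2+0.691(1-\xi)^5 .
\]
The tangent at $\xi=0.15$ gives $(1-\xi)^5\geq0.835-2.611\xi$. The display is thus at least $-0.486-0.63\xi+1.377\xi^2$, which exceeds $-0.56$.

Let $\gamma$ be plain. The last display equals $-0.371$ at $\xi=0$. We improve it on the event that there are $n\in\{4,5,6\}$ free points and at most one point of colour $1$. The latter is transparent, so Lemma \ref{l.plain} applies. The number of failing colourings of the free points, averaged over the types, is
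\[
F_n=(1-u)^2\sum_{j=0}^{n-2}(j+1)u^j2^{n-2-j}+n(1-u)u^{n-1}+\sum_{1\leq j\leq n/2}\binom{n-j}{j}u^{2j}+u^n\one_{n\text{ odd}} .
\]
The first term accounts for two or more double bars, the second for one, and the others for none. Explicitly,
\[
F_4=4-4u+2u^2+2u^3,\quad F_5=8-8u+2u^2+6u^4,\quad F_6=16-16u+u^2+7u^4+4u^5 .
\]
So $F_n\leq2^{n-2}$. The sum of $\sigma$ over the colourings thus has mean $2^n-1-2F_n\geq2^{n-1}-1$, whereas \eqref{e.Phi} used only $2^{n-2}$. The event has weight $t_n+(n+1)t_{n+1}=(1+T)t_n$. We may therefore add $(1+T)(3t_4+7t_5+15t_6)$ to \eqref{e.S}. At $T=1.2$ this exceeds $1.026$, and the total exceeds $0.65$.

For $T\geq1.2$, divide these bounds by $\theta^3$. The positive terms have degree at least three in $T$, so they do not fall below their values at $1.2$. The two negative terms together increase by at least $\eta(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.four}(2)]
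For $T\geq3/2$ we have $\eta(T)\geq0.576$. Since $T_0$ is decreasing in $d$ and the degrees are bounded, Propositions \ref{p.three} and \ref{p.two} verify the hypothesis of Lemma \ref{l.reduce}.
\end{proof}

\section{The branching process and intermediate $T$}\label{s.mid}

From now on every vertex has $d$ offspring, and $d(1-p_0-p_1)<1$.

\subsection{The criterion of Betz, Ehlert, Lees and Roth}

Call an edge \emph{single} if it has one bridge, and \emph{multiple} if it has more. The clusters of multiple edges are almost surely finite. Let $L$ be the loop of $(\phi,0)$ formed using only the bridges in the cluster of $\phi$. Define $m(T)$ to be the mean number of single edges whose bridge meets $L$.

Fix a ray $v_0=\phi,v_1,\dots$, with edges $e_i=(v_{i-1},v_i)$. A \emph{side branch} at $v_i$ is an offspring edge other than $e_{i+1}$, together with the subtree below it. We \emph{prune} it by keeping only the bridges in the cluster of multiple edges containing $v_i$.

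Let $\kk=(k_1,\dots,k_n)$ be a possibly empty word of integers $k_i\geq2$. Put $k_i$ independent uniform bridges on $e_i$, and put pruned side branches at $v_0,\dots,v_n$. Let $\kappa_\kk(T)$ be the probability that independent uniform points $o$ and $o'$, on the poles of $v_0$ and $v_n$, lie on the same loop. Counting single edges by level, and using rotation invariance, we get
\begin{equation}\label{e.m}
m(T)=\sum_\kk w_\kk(T),\qquad w_\kk=d^{\,n+1}p_1\,p_{k_1}\cdots p_{k_n}\,\kappa_\kk .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.four}(1)]
Repeat the construction of $L$ below each single edge whose bridge meets $L$, starting from the end of that bridge, and continue in this way. This yields a Galton--Watson process with mean $m$, in which an individual may have no offspring.

If the process is finite, then by Lemma \ref{l.basic}(2) the meander's loop is made up of the finitely many loops so constructed. Conversely, a finite loop returns over every single edge that it crosses. It therefore contains $L$ and, inductively, visits every individual. So the meander is transient exactly when $m>1$.

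The words of length $n$ contribute at most $dp_1(d(1-p_0-p_1))^n$ to \eqref{e.m}. Each $\kappa_\kk$ is continuous, being the locally uniform limit of its versions with side branches truncated at finite depth. The remaining assertions follow.
\end{proof}

\subsection{An identity on the binary tree}

Let $d=2$. Let $\gamma_0$ be the random approach to $e_1$ which consists of the uniform point $o$ and the pruned side branch at $v_0$. It is plain with probability $p_0+p_1$.

Given an approach $\gamma$ to $e_i$, add $k$ uniform bridges to $e_i$ and a pruned side branch at $v_i$. This produces an approach $\gamma'$ to $e_{i+1}$. For bounded functions $F$ of an approach, set
\[
P_kF(\gamma)=2\,\E F(\gamma'),\qquad K=\sum_{k\geq2}p_kP_k,\qquad \mu(F)=\sum_{n\geq0}\E\,K^nF(\gamma_0).
\]
The operator $K$ is positive and has norm less than one. By \eqref{e.m}, $m=2p_1\mu(\alpha)$.

\begin{proof}[Proof of Proposition \ref{p.four}(3)]
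Average $D$ over independent pruned configurations on the two subtrees. Then $\sum_{k\geq1}p_kP_kh=h+D$. By transparency, $P_1h=2\bar h\alpha$, where $\bar h=\E h(\gamma_0)>0$. So $Kh=h+D-2p_1\bar h\alpha$. Since $\mu(Kh)=\mu(h)-\bar h$, we obtain the identity
\[
\mu(D)=\bar h\,(m-1).
\]
Suppose that $m\leq1$, so that $2p_1\mu(\alpha)\leq1$. Put $\varphi=2p_1(p_0+p_1)=2T(1+T)e^{-2T}$. By Proposition \ref{p.two},
\[
e^{3T}\theta^{-3}\mu(D)\geq(\eta-0.56)\mu(\alpha)+1.21(p_0+p_1)\geq(\eta-0.56+1.21\varphi)\,\mu(\alpha).
\]
The last bracket is positive at $T=1.2$, where $\varphi>0.47$. It increases on $[1.2,1.5]$, because there $\eta'>1$ and $|\varphi'|\leq4T^2e^{-2T}<0.55$. Thus $\mu(D)>0$, which contradicts the identity.
\end{proof}

\section{Uniqueness of the critical point}

\subsection{Outline of proof}

We bound the logarithmic derivative of each term of \eqref{e.m}. The factor $p_k$ contributes $k-T$, and we show that each side branch costs at most a constant $s$. For $d\geq3$ this makes every term increasing. For $d=2$ the bound for the empty word is negative at the higher values of $T$. We show that the other words make up for it whenever $m=1$.

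\subsection{The cost of a side branch}

Let $T\leq T_1(d)$. Take
\[
s=0.385\ \text{ if } d=2,\qquad s=0.15\ \text{ if } d=3,\qquad s=2/d^2\ \text{ if } d\geq4 .
\]
The function $\psi(t)=\frac{t^2}4\cdot\frac{1+e^{t/2}}{2e^{t/2}-1}$ increases on $[0,2]$ and is at most $t^2/2$. In each case $\psi(T_1)\leq s$. Put
\[
\beta_k=k-T-(d-1)s .
\]
Then $\beta_k>0$ for $k\geq2$, and also $\beta_1>0$ if $d\geq3$. Define
\[
\omega_\kk(T)=\sum_i\beta_{k_i}+
\begin{cases}
\beta_1& \text{if } d\geq3,\\
0.919-T&\text{if } d=2\text{ and }\kk\neq\emptyset,\\
0.767-T&\text{if } d=2\text{ and }\kk=\emptyset.
\end{cases}
\]

\begin{lemma}\label{l.side}
For $T'<T\leq T_1(d)$, we have $w_\kk(T')\leq(T'/T)^{\omega_\kk(T)}w_\kk(T)$.
\end{lemma}

\begin{proof}
We may truncate the side branches at a finite depth and pass to the limit afterwards. Since $\omega_\kk$ decreases in $T$, it then suffices to prove that $T\partial_Tw_\kk\geq\omega_\kk w_\kk$.

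Consider a pruned branch attached to a vertex $v$ by an edge $e$. Fix the configuration outside it, and two points $o,o'$ outside it. Let $q(T)$ be the probability that these points lie on the same loop. We claim that $T\partial_Tq\geq-sq$, and we argue by induction on the depth of the branch.

Suppose that $o$ and $o'$ lie on the same loop when the branch is absent. This loop consists of two arcs from $o$ to $o'$, which occupy lengths $x_1$ and $x_2$ of the pole of $v$. The two points stay on one loop if the bridges on $e$ miss either arc. This event has probability
\[
q_0=e^{-y_1}+e^{-y_2}-e^{-y_1-y_2},\qquad y_i=Tx_i .
\]
If $o$ and $o'$ lie on different loops when the branch is absent, take the event to be empty and $q_0=0$. In both cases
\[
q=q_0+\sum_{k\geq2}p_kq_k ,
\]
where $q_k$ is the probability, given $k$ bridges on $e$, that the event fails and yet the points lie on one loop. Now $q_k$ depends on $T$ only through the $d$ branches below $e$. Applying the induction hypothesis to each of these, with the others fixed, gives $T\partial_Tq_k\geq-ds\,q_k$. Hence
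\begin{equation}\label{e.side}
T\partial_Tq+sq\geq T\partial_Tq_0+sq_0+\sum_{k\geq2}p_k(k-T+s-ds)\,q_k .
\end{equation}
The sum is non-negative. If $q_0\neq0$, then $e^y-1\leq y(1+e^y)/2$ and the inequality of arithmetic and geometric means give
\[
-\frac{T\partial_Tq_0}{q_0}=\frac{y_1(e^{y_2}-1)+y_2(e^{y_1}-1)}{e^{y_1}+e^{y_2}-1}\leq\frac{y_1y_2}2\cdot\frac{2+e^{y_1}+e^{y_2}}{e^{y_1}+e^{y_2}-1}\leq\psi(y_1+y_2)\leq s .
\]
This proves the claim. Summing over the $(n+1)(d-1)$ side branches proves the lemma for $d\geq3$.

For $d=2$, we improve the claim for the branch at $v_0$ by averaging over $o$. Suppose that, without the branch, the loop of $o'$ occupies length $\ell$ of this pole. The average of $q_0$ is obtained by integrating over $x_1\in[0,\ell]$ with $x_2=\ell-x_1$. It equals $\ell f(T\ell)$, where $f(t)=2(1-e^{-t})/t-e^{-t}$. We have
\[
-\frac{tf'(t)}{f(t)}=1-\frac{1+t}{2(e^t-1)/t-1}=1-\frac{1+t}{1+t+t^2/3+t^3/12+\cdots} .
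\]
This increases with $t$, and is less than $0.233$ at $t=1.2$. Also $2-T+0.233-2s>0$. So the computation \eqref{e.side} gives $T\partial_Tq\geq-0.233\,q$ for the averaged probability. The same holds at $v_n$, by averaging over $o'$.

The side branches thus cost at most $(n-1)s+0.466$ in total if $n\geq1$, and at most $0.233$ if $n=0$. These bounds give the stated values of $\omega_\kk$.
\end{proof}

\subsection{The binary tree}

\begin{lemma}\label{l.Lambda}
Let $d=2$ and $0.807\leq T\leq1.2$, and suppose that $m(T)=1$. Then
\[
\Lambda:=\sum_\kk w_\kk\sum_i\beta_{k_i}\geq0.4\,\theta^3\geq T-0.8 .
\]
\end{lemma}

\begin{proof}
The last inequality is $\theta^3\geq3\theta-2$. For the first, let $V$ and $Y$ be the bounded solutions of
\begin{equation}\label{e.VY}
V=p_1\alpha+KV,\qquad Y=\sum_{k\geq2}p_k\beta_kP_kV+KY .
\end{equation}
Expanding in powers of $K$ shows that $2\E V(\gamma_0)=m=1$ and $2\E Y(\gamma_0)=\Lambda$. Since $K$ is positive with norm less than one, any bounded subsolution of either equation is a lower bound for its solution.

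On our interval $p_1\geq0.36$. Hence $p_k\geq\theta^{k-1}\bar p_k$ for $k\leq4$, where
\[
(\bar p_1,\bar p_2,\bar p_3,\bar p_4)=(0.36,\ 0.216,\ 0.0864,\ 0.02592).
\]

\smallskip\emph{Step 1: the length covered after one edge.} In passing from $\gamma$ to $\gamma'$, let $J$ be the length of the new pole covered by the loop of $o$ after the $k$ bridges are added, but before the side branch is.

Given that some bridge lies in $A$, $J$ stochastically dominates $\Be(1,k)$. To see this, let $1-\rho$ be the length of $A$ preceding the first such bridge. Then $\rho$ dominates $\Be(k,1)$, and the other bridges are uniform on a set of length $\rho$. Considering only the first arc on the new pole, we find that
\[
\P(J>t)\geq\int_t^1k\rho^{k-1}(1-t/\rho)^{k-1}\,d\rho=(1-t)^k .
\]
If $k=2$ and both bridges lie in $A$, the same argument shows that $J/\alpha$ dominates $\Be(1,2)$.

By Lemma \ref{l.basic}(1), adding the side branch leaves intact the parts of the covered set before the first and after the last bridge of the side edge. So $\alpha'=\alpha(\gamma')$ dominates $\min(J,\Gamma)$, where $\Gamma$ is an independent sum of two exponential variables of rate $1.2\geq T$. For a given law of $J$, put
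\[
R_j=2\,\E\,r_j(\min(J,\Gamma))=2j\int_0^1(1-t)^{j-1}\,\P(J>t)\,(1+1.2t)e^{-1.2t}\,dt .
\]
The tail of $\Be(2,i-1)$ is $i(1-t)^{i-1}-(i-1)(1-t)^i$. So the values that we need are linear combinations of
\[
I_n=\int_0^1(1-t)^{n-1}(1+1.2t)e^{-1.2t}\,dt=\sum_{j\geq0}(1-j)(-1.2)^j\frac{(n-1)!}{(n+j)!} .
\]
To five decimal places, $I_1,\dots,I_7$ are
\[
0.86348,\quad0.46182,\quad0.31689,\quad0.24133,\quad0.19485,\quad0.16334,\quad0.14059 .
\]
With $W=0.28R_1+0.206R_3$, we obtain the following lower bounds. From now on $R_3$ and $W$ denote the tabulated numbers.
{\small\[
\begin{array}{c|ccccccc}
J&\Be(1,2)&\Be(1,3)&\Be(1,4)&1&\Be(2,1)&\Be(2,2)&\Be(2,3)\\\hline
R_1&0.633&0.482&0.389&1.726&1.213&0.935&0.761\\
R_3&1.169&0.980&0.843&1.901&1.726&1.547&1.389\\
W&0.418&0.336&0.282&0.874&0.695&0.580&0.499
\end{array}
\]}

\smallskip\emph{Step 2: $V\geq V_0:=\theta(0.28r_1+0.206r_3)$.} If $k=2$ and exactly one bridge lies in $A$, then each bridge is alone on its loop of $\gamma$. By Lemma \ref{l.basic}(2), the later values of $\alpha$ then evolve as if started from $\gamma_0$. Since $m=1$, this event contributes $2p_2\alpha(1-\alpha)$ to $KV$. Thus
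\[
V=p_1\alpha+2p_2\alpha(1-\alpha)+\tilde KV,
\]
where $\tilde K$ is $K$ with that event removed. We check that $V_0$ is a subsolution of this equation.

We have $r_j(\alpha y)\geq\alpha r_j(y)$ by concavity, and $r_4\geq r_3$. So by Step 1, the right side evaluated at $V_0$ and divided by $\theta$ is at least
\begin{equation}\label{e.V}
0.36\,\theta^{-1}\alpha+0.432\,\alpha(1-\alpha)+0.09\,\theta\alpha^3+(0.029\,\theta^2+0.007\,\theta^3)\,r_3 .
\end{equation}
This decreases in $\theta\in(0,1]$, because $r_3\leq3\alpha$ and $0.09+3(0.058+0.021)<0.36$. At $\theta=1$, use $\alpha^3=r_3-3\alpha(1-\alpha)$ and $2\alpha(1-\alpha)\geq r_3-r_1$. Then \eqref{e.V} equals
\[
0.36r_1+0.162\,\alpha(1-\alpha)+0.126r_3\geq0.279r_1+0.207r_3\geq0.28r_1+0.206r_3 .
\]

\smallskip\emph{Step 3: three sums.} Choose a column of the table for each of $k=2,3,4$, with entries $W^{(k)}$ and $R_3^{(k)}$. Put
\[
\Psi(\theta)=\sum_{k=2}^4\bar p_k\big(\theta^{k-3}\beta_kW^{(k)}+0.149\,\theta^{k-1}R_3^{(k)}\big),\qquad\beta_k=k-1.585+1.2(1-\theta).
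\]
We need the following three choices.
\[
\begin{array}{c|ccc|c}
&k=2&k=3&k=4&\Psi(1)\\\hline
\text{(a)}&\Be(1,2)&\Be(1,3)&\Be(1,4)&>0.1496\\
\text{(b)}&\Be(1,2)&1&\Be(2,3)&>0.24\\
\text{(c)}&\Be(2,1)&\Be(2,2)&\Be(2,3)&>0.24
\end{array}
\]
In each case $\Psi(\theta)\geq\Psi(1)$. Indeed, $\theta^j\geq1-j(1-\theta)$ for every integer $j$. So $\Psi(\theta)-\Psi(1)$ is at least $1-\theta$ times
\[
\big(1.615\,\bar p_2W^{(2)}+1.2\,\bar p_3W^{(3)}\big)-\Big(2.415\,\bar p_4W^{(4)}+0.149\sum_{k=2}^4(k-1)\bar p_kR_3^{(k)}\Big)\geq0.18-0.17 .
\]

\smallskip\emph{Step 4: $Y\geq Y_0:=0.149\,\theta^3r_3$.} Separate the cases of one and two bridges in $A$, as in Step 2. Since $r_3=3\alpha(1-\alpha)+\alpha^3$, we get
\begin{align*}
P_2V&\geq2\alpha(1-\alpha)+0.418\,\theta\alpha^3\geq0.418\,\theta r_3,\\
P_2r_3&\geq2\alpha(1-\alpha)\cdot1.901+1.169\,\alpha^3\geq1.169\,r_3 .
\end{align*}
For $k=3,4$ use Steps 1 and 2, and drop the terms with $k\geq5$. The right side of the second equation in \eqref{e.VY}, evaluated at $Y_0$, is then at least $\theta^3\Psi(\theta)r_3$ with choice (a). So $Y_0$ is a subsolution.

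\smallskip\emph{Step 5: a plain approach.} Lemma \ref{l.plain} gives the following laws when $\gamma$ is plain.
\begin{itemize}
\item For $k=2$, $J$ is $\Be(1,2)$ with probability $u^2$, and otherwise dominates $\Be(2,1)$.
\item For $k=3$, $J=1$ with probability $u^3+3u^2(1-u)\geq u^2$, and otherwise dominates $\Be(2,2)$.
\item For $k=4$, $J$ dominates $\Be(2,3)$.
\end{itemize}
Insert $V\geq V_0$ and $Y\geq Y_0$ into \eqref{e.VY}. We find that $Y(\gamma)/\theta^3$ is at least the average of the sums (b) and (c), with weights $u^2$ and $1-u^2$. Hence $Y(\gamma)\geq0.24\,\theta^3$ for plain $\gamma$.

Finally, $\gamma_0$ is plain with probability $p_0+p_1>0.66$, and $2\E\,r_3(\alpha(\gamma_0))\geq1.901$. Therefore
\[
\Lambda=2\E Y(\gamma_0)\geq\theta^3\big(1.901\cdot0.149+2\cdot0.66\,(0.24-0.149)\big)>0.4\,\theta^3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.four}(4)]
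Let $m(T)=1$ with $T\leq T_1(d)$. We first check that $\sum_\kk w_\kk\omega_\kk>0$. For $d\geq3$, every $\omega_\kk$ is positive. For $d=2$, we have $w_\emptyset\leq2p_1\leq2/e$, so
\[
\sum_\kk w_\kk\omega_\kk=\Lambda+0.919-T-0.152\,w_\emptyset>\Lambda+0.807-T .
\]
The right side is non-negative for $T\leq0.807$, because $\Lambda\geq0$. It is positive for $0.807\leq T\leq1.2$ by Lemma \ref{l.Lambda}.

The numbers $\omega_\kk$ are bounded below. Lemma \ref{l.side} and Fatou's lemma therefore give
\[
\liminf_{\varepsilon\downarrow0}\frac{1-m(e^{-\varepsilon}T)}{\varepsilon}\geq\liminf_{\varepsilon\downarrow0}\sum_\kk w_\kk\,\frac{1-e^{-\varepsilon\omega_\kk}}{\varepsilon}\geq\sum_\kk w_\kk\omega_\kk>0 .\qedhere
\]
\end{proof}

\end{document}
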